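\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{bbm}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\ff}{\mathcal{F}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\numberwithin{equation}{section}

\title{A short proof of the optimisation-based representations for branching processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Driver and Tehranchi showed that the generating functional of a branching Markov process is the common value of a stochastic control problem and a dual problem over martingales. A short proof is given. The particles are marked at random, and a sum over the generation of the first marked particle produces one martingale that settles both problems. Neither the S-equation nor a separate verification argument for the control problem is needed.
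\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

Let $X$ be a right-continuous strong Markov process in a Polish space $\mathcal X$, and let $\lambda:\mathcal X\to[0,\infty)$ be measurable. We study the following population. A single ancestor starts from $x_0$ and follows the path of $X$ until a time $T$ such that
$$
\PP(T>t\mid X)=e^{-\int_0^t\lambda(X_s)ds}\quad\text{for } t\ge0.
$$
It then dies and leaves $N\ge 0$ children at the point $X_T$. Given $X$ and $T$, the law of $N$ is determined by $X_T$. Each child founds an independent copy of the whole population, started from its birthplace. The path $X$ itself runs on after time $T$. We write $I_t$ for the set of particles living at time $t$, and $X_t^i$ for the position of $i\in I_t$. For the construction, see Ikeda--Nagasawa--Watanabe \cite{INW}.

Throughout, $\lambda(x)$ and $\EE(N\mid X_T=x)$ are bounded in $x$. If $C$ bounds their product, then by induction the mean number of particles of generation $n$ born by time $t$ is at most $(Ct)^n/n!$. Hence $I_t$ is almost surely finite.

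Our purpose is to give a simpler proof of the main result of Driver \& Tehranchi \cite[Theorem 1.1]{DT}:

\begin{theorem}\label{th:main}
Work with the filtration $\ff$ generated by $X$. Denote by $\mathcal Z^\circ$ the bounded processes, adapted or not, by $\mathcal Z$ the adapted ones among them, and by $\mathcal M$ the non-negative martingales. For $x\in\mathcal X$ and $z\in\RR$, put
$$
h(x,z)=\max_{0\le\eta\le1}\{\eta z-\lambda(x)\EE(\eta^N\mid X_T=x)\}.
$$
Fix $t\ge0$ and a measurable $f:\mathcal X\to[0,1]$, and define
\begin{align*}
u&=\EE\Big[\prod_{i\in I_t}f(X_t^i)\Big],\\
M&=\max_{Z\in\mathcal Z}\EE\Big[e^{\int_0^tZ_sds}f(X_t)-\int_0^te^{\int_0^sZ_rdr}h(X_s,Z_s+\lambda(X_s))\,ds\Big],\\
m&=\min_{\zeta\in\mathcal M}\EE\Big[\esssup_{z\in\mathcal Z^\circ}\Big\{e^{\int_0^tz_sds}f(X_t)\\
&\hspace{7em}-\int_0^te^{\int_0^sz_rdr}\Big(z_s+[h(X_s,z_s+\lambda(X_s))-z_s]\frac{\zeta_t}{\zeta_s}\Big)ds\Big\}\Big],
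\end{align*}
where $\zeta_t/\zeta_s$ is read as $1$ if $\zeta_s=0$. Then the maximum and the minimum are attained, and
$$
u=M=m.
$$
\end{theorem}

\begin{remark}
Processes are indexed by $[0,t]$ and are jointly measurable in time and $\omega$. Thus Fubini's theorem applies, and time integrals of bounded adapted processes are adapted up to null sets.
\end{remark}

The only earlier proof we know of is the original one, and we compare with its arXiv version. It has three stages, each with its own martingale and its own integration-by-parts identity. First, the S-equation of Skorokhod \cite{Sk}, a non-linear integral equation for $u$, is derived. Second, that equation yields an additive martingale, with which $u=M$ is verified. Third, the additive martingale is converted into a multiplicative one, which gives $u=m$. The last two stages are carried out for a general concave non-linearity \cite[Theorem 2.1]{DT}, a result that we neither use nor reprove.

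Here the multiplicative martingale is read off directly from the family tree. Mark each $i\in I_t$ with probability $1-f(X_t^i)$, so that $1-u$ is the probability that a mark occurs. We compute this probability by following the \emph{first} marked particle in the genealogical order. The contributions of the successive generations turn out to be the terms of an exponential series, and their sum is the required martingale. This one martingale then gives $u=M$ as well as $u=m$. The S-equation, the other two martingales and the three integration-by-parts identities are no longer needed.

Several ingredients are borrowed. The optimisers, and the observations \eqref{eq:tower} and \eqref{eq:path} below, come from the treatment of the dual problem in \cite{DT}. That treatment builds on the pathwise control of Rogers \cite{Ro}; a related multiplicative duality for optimal stopping is due to Jamshidian \cite{Ja}. The formula in Lemma \ref{th:first} is not new either. For branching Brownian motion it is the Feynman--Kac formula for the FKPP equation used by Bramson \cite{Br}, and it is usually deduced from that equation. Following the left-most surviving line of descent is a device used by Geiger \cite{Ge} for Galton--Watson trees, and our computation is close to that of the many-to-one formula; see Harris \& Roberts \cite{HR}. Our contribution is the shorter route through these ideas. None of the results just cited is assumed.

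The same martingale explains the formula for dyadic branching in \cite[Corollary 1.4]{DT}, which reduces to the inequality between harmonic and arithmetic means:

\begin{corollary}\label{th:N2}
If $N=2$ almost surely then, with $0/0$ read as $0$,
$$
1-u=\max_{\zeta\in\mathcal M}\EE\left[\frac{(1-f(X_t))\,\zeta_t\,e^{\int_0^t\lambda(X_s)ds}}{\zeta_t+(1-f(X_t))\int_0^t\zeta_s\lambda(X_s)e^{\int_s^t\lambda(X_r)dr}ds}\right].
$$
\end{corollary}

Section \ref{se:proof} proves Theorem \ref{th:main}, starting with the lemma on the first marked particle. Section \ref{se:dyadic}, on which the theorem does not depend, proves Corollary \ref{th:N2}.

\section{Proof of Theorem \ref{th:main}}\label{se:proof}

Let $\EE_x$ denote expectation when the ancestor starts from $x$, and set
$$
u(t,x)=\EE_x\Big[\prod_{i\in I_t}f(X_t^i)\Big],\qquad v(t,x)=1-u(t,x).
$$
For $0\le\eta\le1$, let
$$
G(x,\eta)=\EE(\eta^N\mid X_T=x),\qquad Q(x,\eta)=\EE\Big(\sum_{j=1}^N\eta^{j-1}\Bigm| X_T=x\Big),
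$$
so that $1-G=(1-\eta)Q$. The function $G$ is convex in $\eta$, and both its derivative $G'$ in $\eta$ and the function $Q$ lie between $0$ and $\EE(N\mid X_T=x)$. Given a horizon $t$, we use the bounded adapted processes
$$
\lambda_s=\lambda(X_s),\qquad A_s=\lambda_s\,Q(X_s,u(t-s,X_s)),\qquad \Theta_s=A_s-\lambda_s .
$$

\begin{lemma}\label{th:first}
For every $t\ge0$ and $x\in\mathcal X$,
$$
v(t,x)=\EE_x\Big[(1-f(X_t))\,e^{\int_0^t\Theta_sds}\Big].
$$
\end{lemma}

\begin{proof}
Given the population, mark the particles $i\in I_t$ independently with probabilities $1-f(X_t^i)$. Then $u(t,x)$ is the probability that none is marked. Number the children of each particle $1,2,\dots$, and order $I_t$ lexicographically. Let $v_n(t,x)$ be the probability that there is a marked particle and that the first one belongs to generation $n$. Since $I_t$ is finite, $v=\sum_{n\ge0}v_n$. It therefore suffices to show, for all $(t,x)$, that
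\begin{equation}\label{eq:vn}
v_n(t,x)=\EE_x\Big[(1-f(X_t))\,e^{-\int_0^t\lambda_sds}\,\frac1{n!}\Big(\int_0^tA_sds\Big)^n\Big].
\end{equation}

For $n=0$, both sides are the probability that the ancestor is still alive at time $t$ and is marked. Suppose \eqref{eq:vn} holds for $n$. The first marked particle belongs to generation $n+1$ exactly when $T\le t$ and, for some $j\le N$, the families of children $1,\dots,j-1$ carry no mark, while the first mark in the family of child $j$ lies $n$ generations below that child. These events are disjoint for different $j$, and the families are conditionally independent. Hence
\begin{align*}
v_{n+1}(t,x)&=\EE_x\Big[\one_{\{T\le t\}}\sum_{j=1}^Nu(t-T,X_T)^{j-1}\,v_n(t-T,X_T)\Big]\\
&=\EE_x\int_0^te^{-\int_0^s\lambda_rdr}A_s\,v_n(t-s,X_s)\,ds\\
&=\EE_x\Big[(1-f(X_t))\,e^{-\int_0^t\lambda_sds}\int_0^tA_s\,\frac1{n!}\Big(\int_s^tA_rdr\Big)^nds\Big].
\end{align*}
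The second line uses the conditional laws of $N$ and $T$. The third uses the induction hypothesis and the Markov property at time $s$. The last integral in $s$ equals $(\int_0^tA_sds)^{n+1}/(n+1)!$, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Write $V_s=v(t-s,X_s)$, so that $V_t=1-f(X_t)$, and define the bounded adapted processes
$$
\zeta_s^*=V_s\,e^{\int_0^s\Theta_rdr},\qquad Z_s^*=\lambda_s\,G'(X_s,1-V_s)-\lambda_s .
$$
Lemma \ref{th:first} and the Markov property give $\zeta_s^*=\EE(\zeta_t^*\mid\ff_s)$. Thus $\zeta^*\in\mathcal M$ and $\EE\zeta_t^*=1-u$.

Let $c(x,z)=h(x,z+\lambda(x))-z$. As $1-G=(1-\eta)Q$, we have
$$
c(x,z)=\max_{0\le\eta\le1}\,(1-\eta)\big(\lambda(x)Q(x,\eta)-\lambda(x)-z\big).
$$
The maximand is concave in $\eta$, with derivative $z+\lambda(x)-\lambda(x)G'(x,\eta)$. The choice $\eta=1$ shows that $c\ge0$, and the choice $\eta=1-V_s$ shows that
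\begin{equation}\label{eq:tangent}
c(X_s,z)\ge V_s(\Theta_s-z),\quad\text{with equality for } z=Z_s^*.
\end{equation}
Since $\int_0^tz_se^{\int_0^sz_rdr}ds=e^{\int_0^tz_sds}-1$, the expression in braces in the definition of $m$ is $1-J(z,\zeta)$, where
$$
J(z,\zeta)=e^{\int_0^tz_sds}\,V_t+\int_0^te^{\int_0^sz_rdr}\,c(X_s,z_s)\,\frac{\zeta_t}{\zeta_s}\,ds\ \ge0 .
$$
The expression inside the expectation defining $M$ is $1-J(Z,1)$. We make two observations about $J$.

First, $\EE(\zeta_t/\zeta_s\mid\ff_s)=1$ for every $\zeta\in\mathcal M$, on $\{\zeta_s=0\}$ by convention. So Tonelli's theorem gives
\begin{equation}\label{eq:tower}
\EE J(Z,\zeta)=\EE J(Z,1)\quad\text{for } Z\in\mathcal Z,\ \zeta\in\mathcal M.
\end{equation}

Second, for each $s$ we have $V_s\,\zeta_t^*/\zeta_s^*=\zeta_t^*e^{-\int_0^s\Theta_rdr}$ almost surely. Where $V_s>0$ this is the definition of $\zeta^*_s$. Where $V_s=0$ both sides vanish, because $\EE(\zeta_t^*\one_{\{\zeta_s^*=0\}})=0$. By Fubini's theorem, almost surely the identity holds for almost every $s$. Hence, by \eqref{eq:tangent}, every $z\in\mathcal Z^\circ$ satisfies
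\begin{equation}\label{eq:path}
J(z,\zeta^*)\ \ge\ e^{\int_0^tz_sds}\,V_t+\zeta_t^*\int_0^t(\Theta_s-z_s)\,e^{\int_0^s(z_r-\Theta_r)dr}ds\ =\ \zeta_t^*
\end{equation}
almost surely, with equality for $z=Z^*$. The last step holds because the integral equals $1-e^{\int_0^t(z_s-\Theta_s)ds}$.

Both conclusions now follow from \eqref{eq:tower} and \eqref{eq:path}. For $Z\in\mathcal Z$,
$$
\EE J(Z,1)=\EE J(Z,\zeta^*)\ge\EE\zeta_t^*=1-u,
$$
with equality for $Z=Z^*$. Thus $M=u$. For $\zeta\in\mathcal M$,
$$
\EE\Big[\essinf_{z\in\mathcal Z^\circ}J(z,\zeta)\Big]\le\EE J(Z^*,\zeta)=\EE J(Z^*,1)=1-u,
$$
with equality for $\zeta=\zeta^*$. Thus $m=u$.
\end{proof}

\begin{remark}
The proof used only $c\ge0$ and \eqref{eq:tangent}. It therefore also covers the variant in \cite[Remark 1.3]{DT}, where $h$ is replaced by a larger measurable function agreeing with $h$ for $\lambda(x)G'(x,0)\le z\le\lambda(x)G'(x,1)$. Indeed, $Z_s^*+\lambda_s$ lies in this range for $x=X_s$.
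\end{remark}

\section{An application to dyadic branching}\label{se:dyadic}

We keep the notation of Section \ref{se:proof}.

\begin{proof}[Proof of Corollary \ref{th:N2}]
Now $Q(x,\eta)=1+\eta$, so $\Theta_s=\lambda_s(1-V_s)$. Define a random probability measure on $[0,t]$ by
$$
\pi(ds)=\lambda_sV_s\,e^{-\int_0^s\lambda_rV_rdr}\,ds+e^{-\int_0^t\lambda_rV_rdr}\,\delta_t(ds).
$$
Fix $\zeta\in\mathcal M$, and let $R$ be the fraction in the statement. Almost surely on $\{V_t\zeta_t>0\}$, both $\zeta_s$ and $\zeta_s^*$ are positive for $\pi$-almost every $s$, by the argument preceding \eqref{eq:path}. On this event, divide the numerator and denominator of $R$ by $V_te^{\int_0^t\lambda_sds}$ and apply Jensen's inequality:
$$
R=\zeta_t\Big(\int\frac{\zeta_s}{\zeta_s^*}\,\pi(ds)\Big)^{-1}\le\int\frac{\zeta_t}{\zeta_s}\,\zeta_s^*\,\pi(ds).
$$
Off this event $R=0$, so the upper bound holds there too. The density of $\pi$ is adapted and its atom is $\ff_t$-measurable. The martingale properties of $\zeta$ and $\zeta^*$ therefore give
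$$
\EE R\le\EE\int\zeta_s^*\,\pi(ds)=\EE\int\zeta_t^*\,\pi(ds)=1-u.
$$
For $\zeta=\zeta^*$ we have $R=\zeta_t^*$, so the bound is attained.
\end{proof}

\end{document}
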